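\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}

\title{Sharp thresholds for regularity preservation and weak convergence rates under Lyapunov conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an It\^o equation with a Lyapunov function $V$, Chak showed that local Lipschitz constants of size $o(\log V)$ for the drift and $o(\sqrt{\log V})$ for the diffusion lead to differentiable semigroups and to weak approximations of order one. We treat the critical size $\log V$, under a one-sided condition and with higher derivatives growing like powers of $V$. We find exactly which classes $C^\alpha$, $\alpha>0$, are preserved up to a given time, with counterexamples at and beyond the threshold. We also find the optimal weak order of the Euler--Maruyama scheme for bounded test functions, using only two derivatives of the data.
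\end{abstract}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Wiener process $W$, and consider on $\R^n$ the equation
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t .
\end{equation}
Throughout, $b,\sigma$ are Borel, locally bounded, and locally Lipschitz in $x$ uniformly in $t$. The generator $L=b\cdot\nabla+\frac12\sigma\sigma^\top:\nabla^2$ may be degenerate. We assume that some $V\in C^{1,2}([0,T]\times\R^n)$ satisfies
\begin{equation}\label{L}
V\ge1,\qquad \lim_{|x|\to\infty}\inf_tV(t,x)=\infty,\qquad(\partial_t+L)V\le CV .
\end{equation}
The solution $X^{s,x}$ started from $x$ at time $s$ then exists on $[s,T]$. For locally bounded Borel functions $f$, $c\ge0$, $g$ and a stopping time $\tau\in[s,T]$, put
\begin{equation}\label{F}
F^{s,x}_\tau=\int_s^\tau f(t,X^{s,x}_t)e^{-\int_s^tc(u,X^{s,x}_u)du}\,dt+g(X^{s,x}_\tau)e^{-\int_s^\tau c(u,X^{s,x}_u)du},
\end{equation}
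and let $v(s,x)=\E F^{s,x}_T$.

For globally Lipschitz or monotone coefficients, $v$ inherits the smoothness of the data \cite{Kr,Ce}; see \cite{SK} for recent weighted estimates. Hairer, Hutzenthaler and Jentzen \cite{HHJ} showed that in general $v$ need not be locally H\"older, even for bounded smooth data. Chak \cite[Theorem~1.1]{Ch} proved that $C^p$ regularity is preserved if the local Lipschitz constants of $b$ and $\sigma$ are $o(\log V)$ and $o(\sqrt{\log V})$, and the remaining derivatives of the data grow more slowly than every power of $V$. This paper determines how far these growth conditions can be relaxed.

We write $V^{\lambda+o(1)}$ for a bound $C_\eta V^{\lambda+\eta}$ valid for every $\eta>0$. Similarly, $(\lambda+o(1))\log V$ stands for $(\lambda+\eta)\log V+C_\eta$. Let $\kappa:(2,\infty)\to[0,\infty]$ be nondecreasing. Our main condition is that, for every $r>2$ with $\kappa(r)<\infty$ and all $x\ne y$,
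\begin{multline}\label{M}
\frac{\langle x-y,b(t,x)-b(t,y)\rangle+\frac{r-1}2|\sigma(t,x)-\sigma(t,y)|^2}{|x-y|^2}\\
\le(\kappa(r)+o(1))\log\big(V(t,x)+V(t,y)\big).
\end{multline}
For $C^1$ coefficients this implies the pointwise condition
\begin{equation}\label{M1}
\langle\xi,\nabla b\,\xi\rangle+\tfrac{r-1}2|\nabla\sigma\,\xi|^2\le(\kappa(r)+o(1))\log V,\qquad|\xi|=1 .
\end{equation}
Extend $\kappa$ to $(0,2]$ by the value $\kappa(2+)$. With $1/0=\infty$ and $1/\infty=0$, define
\begin{equation}\label{rho}
\rho=\sup\Big\{z\ge0:\ \int_0^z\frac{dy}{\kappa(1/y)}\le T\Big\}.
\end{equation}
If $\kappa$ is constant, then $\rho=\kappa T$.

For an integer $k$, the notation $[h]_k\le CV^\lambda$ means $|\nabla^kh|\le CV^\lambda$. For $k=j+\beta$ with $j$ an integer and $0<\beta<1$, it means
\[
|\nabla^jh(t,x)-\nabla^jh(t,y)|\le C\big(V(t,x)+V(t,y)\big)^\lambda|x-y|^\beta,\qquad|x-y|\le1 .
\]
All classes $C^\alpha$ are local, and for integer $\alpha$ they refer to continuous derivatives.

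\begin{theorem}\label{main}
Let $\alpha>0$, $p=\lfloor\alpha\rfloor$ and $\theta,\gamma\ge0$. Assume \eqref{L} and \eqref{M}; if $\alpha$ is an integer, \eqref{M1} may replace \eqref{M}. Suppose that $b,\sigma,f,c,g$ are $C^p$ in $x$. Suppose also that, for all $k\in[0,\alpha]$ such that $k$ or $\alpha-k$ is an integer,
\begin{equation}\label{growth}
\begin{aligned}
{[b]_k},\ [\sigma]_k&\le V^{(k-1)\theta+o(1)}&&\text{if }k>1,\\
[c]_k&\le V^{(k-1)_+\theta+o(1)}&&\text{if }k>0,\\
[f]_k,\ [g]_k&\le V^{\gamma+(k-1)_+\theta+o(1)} .
\end{aligned}
\end{equation}
If
\begin{equation}\label{threshold}
\alpha\rho+(\alpha-1)_+\theta+\gamma<1,
\end{equation}
then $x\mapsto\E F^{s,x}_\tau$ is $C^\alpha$ for every $s$ and $\tau$. For every $m<1$ larger than the left side of \eqref{threshold}, we have $[\E F^{s,\cdot}_\tau]_\alpha\le CV(s,\cdot)^m$, with $C$ independent of $s,\tau$.

If moreover $\alpha\ge2$, then $v,\nabla v,\nabla^2v$ are jointly continuous, and for all $s,x$,
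\begin{equation}\label{kol}
v(s,x)=g(x)+\int_s^T(Lv-cv+f)(t,x)\,dt .
\end{equation}
If in addition $b,\sigma,f,c$ are continuous, $v$ is the only classical solution of this Kolmogorov equation that is $O(V^m)$ for some $m<1$.
\end{theorem}

Theorem~1.1 of \cite{Ch} corresponds to integer $\alpha$ and $\kappa=\theta=\gamma=0$, with two-sided Lipschitz bounds. (The sign condition on $c$ is imposed in Section~4 of that paper.) Already for $\kappa=\gamma=0$, Theorem~\ref{main} gives $C^p$ regularity when $\nabla^kb,\nabla^k\sigma$ grow like $V^{(k-1)\theta}$ with any $\theta<1/(p-1)$. For $\theta=\gamma=0$, condition \eqref{threshold} reads
\begin{equation}\label{Tstar}
T<\int_\alpha^\infty\frac{dr}{r^2\kappa(r)} .
\end{equation}

One-sided bounds by a fixed multiple of $\log V$ have been used for the regularity of the flow by Li \cite{Li}, Zhang \cite{XZ}, Cox, Hutzenthaler and Jentzen \cite{CHJ}, and Hudde, Hutzenthaler and Mazzonetto \cite{HHM2}. The last paper constructs $C^2$ flows when third derivatives grow polynomially. The estimates of \cite{CHJ,HHM2} use H\"older's inequality with one exponent $r$, which in our notation produces $1/r+\kappa(r)T$ in place of $\rho$. We let the exponent vary with time, in the spirit of Gross's proof of hypercontractivity \cite{Gr}. For example, if $\kappa(r)=(r-1)/2$, the best single exponent controls the second moment of the derivative process for $T<3-2\sqrt2\approx0.17$. The bound \eqref{Tstar} with $\alpha=2$ is $T<2\log2-1\approx0.39$.

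Our second result concerns weak approximation. Let $b,\sigma$ be independent of $t$. Write $\bar t=k\delta$ for $t\in(k\delta,(k+1)\delta]$, and define
\begin{equation}\label{scheme}
Y_0=x,\qquad Y_t=Y_{\bar t}+\Phi\big(b(Y_{\bar t})(t-\bar t)+\sigma(Y_{\bar t})(W_t-W_{\bar t})\big).
\end{equation}
Here either $\Phi(z)=z$, which is the Euler--Maruyama scheme, or $\Phi(z)=z/(1+|z|^3)$. Put $\err(\delta,x)=\E g(Y_T)-\E g(X^{0,x}_T)$.

\begin{theorem}\label{weak}
Let $b,\sigma,g\in C^2$, let $g$ be bounded, and assume \eqref{L} and \eqref{M1}. Suppose that for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{temp}
\sum_{j=0}^2\big(|\nabla^jb|+|\nabla^j\sigma|+|\nabla^jg|\big)(y)\le C_\eta V(t,x)^\eta
\quad\text{if }|y-x|\le\frac1{C_\eta V(t,x)^{\eta}} .
\end{equation}
Then, uniformly for $\delta\in(0,1]$ and $x$ in bounded sets,
\[
|\err(\delta,x)|\le
\begin{cases}
C\delta&\text{if }\rho<1/2,\\
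C_a\delta^a\ \text{ for every }a<1/(2\rho)&\text{if }\rho\ge1/2 .
\end{cases}
\]
\end{theorem}

Theorem~1.2 of \cite{Ch} gives order one for the stopped increment-tamed scheme of \cite{HJW}. It requires $\rho=0$, three derivatives of the data, and a Lyapunov function of exponential form with bounds on three derivatives of $\log V$. Remark~\ref{unbounded} recovers that theorem, including its unbounded test functions, with two derivatives of the data. For the unmodified scheme some restriction on the growth of $g$ is necessary, by \cite{HJK}. Other related results are weak rates under global monotonicity \cite{WZZ} and strong rates under Lyapunov conditions \cite{HJ,DW,JM}.

For $\rho<1/2$ our proof combines duality for the linearized error, as in \cite{CKL}, with the idea behind Zhang's path regularity theorem for backward equations \cite{JZ}. For $\rho\ge1/2$ we compare two step sizes, as in Richardson extrapolation \cite{TT}. The cancellation used there is akin to the antithetic one in \cite{GS}.

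\subsection{Loss of regularity}

Both theorems are sharp. The left side of \eqref{M} is affine and nondecreasing in $r$, so the smallest admissible $\kappa$ for a given equation is convex and nondecreasing.

\begin{theorem}\label{sharp}
Let $T>0$ and let $\kappa$ be finite, convex and nondecreasing.
\begin{enumerate}
\item[(i)] Suppose that $\alpha>0$ and $\theta,\gamma\ge0$ violate \eqref{threshold}. There are smooth time-independent $b,\sigma,V,g$ on $\R^5$, with $b,\sigma$ bounded, satisfying \eqref{L}, \eqref{M} and \eqref{growth} with $f=c=0$, such that $x\mapsto\E g(X_T^{0,x})$ is not $C^\alpha$ near the origin. If $\gamma=0$, one can take $g(x)=\tanh x_2$.
\item[(ii)] Suppose that $\rho\ge1/2$. There are bounded smooth data on $\R^6$ satisfying the hypotheses of Theorem~\ref{weak} for which the Euler--Maruyama scheme has
\[
\limsup_{\delta\to0}\ \delta^{-1/(2\rho)}\sup_{|x|\le1}|\err(\delta,x)|=\infty .
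\]
\end{enumerate}
\end{theorem}

In particular, neither of the two little-$o$ conditions in \cite{Ch} can be replaced by a big-$O$ condition (Remark~\ref{twosided}). On the other hand, $\rho$ is finite whenever $\kappa$ is. So under the big-$O$ conditions some H\"older regularity survives at every time, and the complete loss found in \cite{HHJ} cannot occur. We do not treat the random coefficients and nonuniform grids allowed in parts of \cite{Ch}.

Section~\ref{prelim} collects standard facts. Section~\ref{moments} proves the moment estimate on which the upper bounds rest. Theorems~\ref{main}, \ref{weak} and \ref{sharp} are proved in Sections~\ref{kolsec}, \ref{weaksec} and \ref{examples}, respectively.

\section{Notation and preliminaries}\label{prelim}

The filtration $(\F_t)$ satisfies the usual conditions, and $|\cdot|$ is the Euclidean or Frobenius norm. The columns of $\sigma$ are $\sigma_1,\dots,\sigma_d$, and we set $\sigma_0=b$ and $W^0_t=t$.

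Replacing $V$ by $e^{C(T-t)}V$, we assume in Sections~\ref{moments}--\ref{weaksec} that $(\partial_t+L)V\le0$. Then $V(t,X_t)$ is a supermartingale. For a positive continuous supermartingale $\V$, let $\V^*$ denote its running maximum. The maximal inequality gives, for $K>0$ and $0\le\lambda<1$,
\begin{equation}\label{max}
\PP\Big(\sup_{t\ge s}\V_t\ge K\,\Big|\,\F_s\Big)\le\frac{\V_s}K,\qquad
\E\Big[\sup_{t\ge s}\V_t^\lambda\,\Big|\,\F_s\Big]\le\frac{\V_s^\lambda}{1-\lambda}.
\end{equation}

For a multiindex $\nu$ with $1\le|\nu|\le p$, let $X^{(\nu)}$ solve the equation obtained by formally applying $\partial_x^\nu$ to \eqref{sde}:
\begin{equation}\label{jets}
dX^{(\nu)}=\sum_{j=0}^d\Big(\nabla\sigma_j(t,X)X^{(\nu)}+\sum\nabla^l\sigma_j(t,X)\big[X^{(\nu_1)},\dots,X^{(\nu_l)}\big]\Big)dW^j .
\end{equation}
The inner sum is the one in the chain rule, with $l\ge2$ and $\nu_1+\dots+\nu_l=\nu$. The initial value is a basis vector if $|\nu|=1$ and is zero otherwise. These are successive linear equations with pathwise bounded coefficients, so they have unique solutions. Let $F^{(\nu)}$ be the corresponding formal derivative of \eqref{F}, with $F^{(0)}=F$.

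We use three standard results.
\begin{enumerate}
\item[(a)] \emph{Bounded data} \cite[Chapter~2]{Kr}. Suppose that $b,\sigma,f,c,g$ and their spatial derivatives up to order $p\ge1$ are bounded and continuous in $x$. Then $X^{s,x}$ and $F^{s,x}_\tau$ are $p$ times continuously differentiable in $x$ as elements of $L^r(\Omega;C([s,T]))$ and $L^r(\Omega)$, for all $1\le r<\infty$. Their derivatives are $X^{(\nu)}$ and $F^{(\nu)}$. For $\tau=T$, each $F^{(\nu)}$ is continuous in probability in $(s,x)$. Also, $X^{s,x}_t$ has a version continuous in $(t,x)$.
\item[(b)] \emph{Lenglart's inequality} \cite[Proposition~IV.4.7]{RY}. Let $0\le Z\le A+M$, where all processes are continuous and adapted, $A\ge0$ is nondecreasing, and $M$ is a local martingale starting at zero. Then $\E\sup_{t\le T}Z_t^\lambda\le C_\lambda\E A_T^\lambda$ for $0<\lambda<1$. Multiplying by indicators gives the same bound conditionally on the initial $\sigma$-algebra.
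\item[(c)] \emph{Hypercontractivity} \cite[Theorem~5.10]{Ja}. If $Z$ belongs to the sum of the Wiener chaoses of order at most two, then $\|Z\|_r\le(r-1)\|Z\|_2$ for $r\ge2$.
\end{enumerate}

\section{Moment estimates on derivative processes}\label{moments}

We begin with a variant of the stochastic Gr\"onwall inequality of \cite{HHM1}.

\begin{lemma}\label{gronwall}
Let $r>2$ and $0<\mu<r$. Suppose that on $[t',t'']\subset[0,T]$,
\[
d\xi=(A+A')\,dt+(B+B')\,dW-\xi\,dD,\qquad\langle\xi,A\rangle+\tfrac{r-1}2|B|^2\le0,
\]
where $D$ is continuous, adapted and nondecreasing. Then
\[
\E\Big[\sup_{[t',t'']}|\xi|^\mu\,\Big|\,\F_{t'}\Big]\le C|\xi_{t'}|^\mu+C\,\E\Big[\Big(\int_{t'}^{t''}(|A'|+|B'|)^rdt\Big)^{\mu/r}\,\Big|\,\F_{t'}\Big].
\]
\end{lemma}

\begin{proof}
Choose $\bar r$ with $\max(\mu,2)<\bar r<r$. Then $(\bar r-1)|B+B'|^2\le(r-1)|B|^2+C|B'|^2$. It\^o's formula and Young's inequality give
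\[
d|\xi|^{\bar r}\le C\big(|\xi|^{\bar r}+(|A'|+|B'|)^{\bar r}\big)dt+dM
\]
for a local martingale $M$. Apply (b) to $e^{-Ct}|\xi_t|^{\bar r}$ with $\lambda=\mu/\bar r$, and then use H\"older's inequality in time.
\end{proof}

Let $\V\ge1$ be a continuous supermartingale with deterministic initial value. We call an It\^o process $\xi$ \emph{monotone with forcing $\Psi$} if
\[
d\xi=(A+A')\,dt+(B+B')\,dW,\qquad|A'|+|B'|\le\Psi,
\]
and, for every $r>2$ with $\kappa(r)<\infty$,
\begin{equation}\label{mono}
\langle\xi,A\rangle+\tfrac{r-1}2|B|^2\le\big((\kappa(r)+o(1))\log\V\big)\,|\xi|^2
\end{equation}
with deterministic constants. The next result treats a triangular system of such processes. Its point is that the exponent $\rho$ is the same for the whole system as for a single equation.

\begin{prop}\label{core}
Let $0<q<1/\rho$. There is $M=M(\kappa,T,q)\ge2$ with the following property. Let $\tau\le T$ be a stopping time. For $1\le i\le I$, let $w_i\ge1$, let $\Lambda^i\ge1$ be a continuous adapted nondecreasing process, and let $\xi^i$ be an It\^o process with $|\xi^i_0|\le1$. Put
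\[
N^0_t=1,\qquad N^i_t=1+\max_{l\le i}\,\sup_{u\le t}\big(|\xi^l_u|/\Lambda^l_u\big)^{1/w_l}.
\]
Suppose that on $[0,\tau]$ each $\xi^i$ is monotone with forcing $h\Lambda^i(N^{i-1})^{w_i}$, where $h\ge0$ and $\int_0^\tau h^Mdt\le K$ almost surely. Then
\[
\E(N^I_\tau)^q\le C\V_0 .
\]
The constant depends only on $\kappa,T,q,K$, the weights $w_1,\dots,w_I$, and the constants in \eqref{mono}.
\end{prop}

\begin{proof}
Stop the $\xi^i$ at $\tau$, and set $h=0$ afterwards. Choose $z\in(\rho,1/q)$. By \eqref{rho} and monotone convergence, there are $\eta>0$ and an integer $J$ such that
\[
\int_0^z\frac{dy}{\kappa(1/y)+2\eta}\ge T,\qquad qz(1+1/J)<1 .
\]
Set $r_j=J/(jz)$. The integrand is nondecreasing, so there are $0=t_0\le\dots\le t_J=T$ with
\begin{equation}\label{partition}
t_j-t_{j-1}\le\frac{z/J}{\kappa(r_j)+2\eta}.
\end{equation}
If $t_j>t_{j-1}$, then $\kappa(r_j)<\infty$, and we choose $r_j'>2$ with $r'_j\ge r_j$ and $\kappa(r'_j)\le\kappa(r_j)+\eta$. Let $M$ be the largest of these $r'_j$.

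Write $N=N^I$ and $m_j=qz(J-j)/J$. It suffices to prove
\begin{equation}\label{step}
\E\big[N_{t_j}^q\V_{t_j}^{m_j}\,\big|\,\F_{t_{j-1}}\big]\le CN_{t_{j-1}}^q\V_{t_{j-1}}^{m_{j-1}},
\end{equation}
because $m_J=0$, $m_0<1$ and $N_0\le2$. This is trivial if $t_j=t_{j-1}$. Otherwise define, on $[t_{j-1},t_j]$,
\begin{gather*}
G_t=\int_{t_{j-1}}^t\big((\kappa(r_j)+2\eta)\log\V_u+C\big)du,\qquad
\hat\xi^i=e^{-w_iG}\xi^i/\Lambda^i,\\
\hat N^i_t=N_{t_{j-1}}+\max_{l\le i}\,\sup_{t_{j-1}\le u\le t}|\hat\xi^l_u|^{1/w_l},\qquad\hat N^0_t=N_{t_{j-1}} .
\end{gather*}
Then $N^i\le e^G\hat N^i$. For large $C$, \eqref{mono} and $w_i\ge1$ show that $\hat\xi^i$ satisfies the hypothesis of Lemma~\ref{gronwall} with $r=r'_j$ and $D=\log\Lambda^i$. Its forcing terms are bounded by $h(\hat N^{i-1})^{w_i}$. For $0<\mu<r_j$, the lemma with exponent $\mu/w_i$ and induction on $i$ give
\[
\E\big[(\hat N^I_{t_j})^\mu\,\big|\,\F_{t_{j-1}}\big]\le CN_{t_{j-1}}^\mu .
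\]
Let $S=\sup_{[t_{j-1},t_j]}\V$. By \eqref{partition}, $e^{G_{t_j}}\le CS^{z/J}$, and so
\[
N_{t_j}^q\V_{t_j}^{m_j}\le C(\hat N^I_{t_j})^qS^{m_{j-1}} .
\]
Since $q/r_j+m_{j-1}=qz(1+1/J)<1$, we can choose $\mu<r_j$ with $q/\mu+m_{j-1}<1$. The conditional H\"older inequality and \eqref{max} now give \eqref{step}.
\end{proof}

\begin{theorem}\label{derivatives}
Let $b,\sigma$ be as in Theorem~\ref{main}, without assuming \eqref{threshold}. Let $\theta'>\theta$ and $0<q<1/\rho$. Put $X=X^{s,x}$ and $\V_t=V(t,X_t)$. There is a random variable $N\ge1$ with $\E N^q\le C\V_s$ such that
\begin{equation}\label{jetbound}
\sup_t|X^{(\nu)}_t|\le(\V^*_T)^{(|\nu|-1)\theta'}N^{|\nu|},\qquad1\le|\nu|\le p .
\end{equation}
If $\beta=\alpha-p>0$, let $\tilde X=X^{s,y}$ with $0<|x-y|\le1$, and take instead $\V_t=V(t,X_t)+V(t,\tilde X_t)$. Then $N$ can be chosen so that \eqref{jetbound} holds for both solutions, and also
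\begin{equation}\label{diffbound}
\sup_t\frac{|X_t-\tilde X_t|}{|x-y|}\le N,\qquad
\sup_t\frac{|X^{(\nu)}_t-\tilde X^{(\nu)}_t|}{|x-y|^\beta}\le(\V_T^*)^{(|\nu|+\beta-1)\theta'}N^{|\nu|+\beta}.
\end{equation}
The constant $C$ is independent of $s,x,y$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{core} after shifting time by $s$, with $h$ constant. A process of weight $w$ is given the normalization $\Lambda=(\V^*)^{(w-1)\theta'}$.

List the $X^{(\nu)}$ in order of increasing $|\nu|$, with weight $|\nu|$. The linear part of \eqref{jets} satisfies \eqref{mono}, by \eqref{M1}. Each other term involves only earlier processes, of total weight $|\nu|$. By \eqref{growth}, it carries the power
\[
(l-1)\theta'+\sum_{i=1}^l(|\nu_i|-1)\theta'=(|\nu|-1)\theta'
\]
of $\V^*$. This is the required forcing bound, and \eqref{jetbound} follows.

If $\beta>0$, list first the derivative processes of both solutions. Next list $(X-\tilde X)/|x-y|$ with weight one; by \eqref{M}, it is monotone with zero forcing. Finally list $(X^{(\nu)}-\tilde X^{(\nu)})/|x-y|^\beta$ in order of increasing $|\nu|$, with weight $|\nu|+\beta$. Subtract the two equations \eqref{jets}, changing one factor at a time. The linear part has coefficients $\nabla\sigma_j(t,X)$. Every other term contains either a difference of derivative processes of lower order, or a difference of coefficients
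\[
|\nabla^l\sigma_j(t,X)-\nabla^l\sigma_j(t,\tilde X)|\le C\V^{(l+\beta-1)\theta'}|X-\tilde X|^\beta,\qquad1\le l\le p .
\]
If $|X-\tilde X|\le1$, this bound is \eqref{growth}. If $|X-\tilde X|>1$ and $l\ge2$, it follows from the bound of integer order $l$. In these cases each term has total weight $|\nu|+\beta$ and carries the power $(|\nu|+\beta-1)\theta'$, as required.

To avoid the remaining case, stop the last group of processes at the first time that $|X-\tilde X|\ge1$. Proposition~\ref{core} gives all the assertions, except that the second bound in \eqref{diffbound} is obtained only up to this time. If this time is reached, then $N|x-y|\ge1$. The second bound then follows on the whole interval from \eqref{jetbound}, after doubling $N$.
\end{proof}

\section{Kolmogorov equations}\label{kolsec}

\subsection{Semigroup differentiability}

We prove the first part of Theorem~\ref{main}. For $k=|\nu|\le p$, the variable $F^{(\nu)}$ is a finite sum of products, some of them integrated in time. Each product contains a discount factor, which is at most one. It also contains a formal derivative of $f(t,X_t)$ or $g(X_\tau)$ of order $k_0\ge0$, and formal derivatives of $\int c(u,X_u)du$ of orders $k_i\ge1$, where $k_0+k_1+\dots=k$. Now use \eqref{growth}, \eqref{jetbound} and
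\begin{equation}\label{superadd}
\sum_i(k_i-1)_+\le\Big(\sum_ik_i-1\Big)_+ .
\end{equation}
For any $\eta>0$, with $\theta'$ close enough to $\theta$, we obtain
\begin{equation}\label{Fbound}
|F^{(\nu)}|\le C(\V_T^*)^{\gamma+(k-1)_+\theta+\eta}N^k .
\end{equation}
Choose $q<1/\rho$ and $\eta$ so that $\alpha/q+(\alpha-1)_+\theta+\gamma+\eta<m$. H\"older's inequality and \eqref{max} give
\begin{equation}\label{UI}
\E|F^{(\nu)}|^{1/m}\le CV(s,x),\qquad|\nu|\le p .
\end{equation}

Let $p\ge1$. Multiply $b,\sigma,f,c,g$ by a smooth compactly supported cutoff equal to one for $|x|\le K+1$, and mark the resulting objects by a subscript $K$. By local uniqueness, $F_K^{(\nu)}=F^{(\nu)}$ unless $X$ leaves the ball of radius $K$. By \eqref{max}, the probability of leaving tends to zero locally uniformly in $(s,x)$. Hence (a) shows that $F^{(\nu)}$ is continuous in probability in $x$, and in $(s,x)$ if $\tau=T$. By \eqref{UI}, its expectation is continuous in the same variables.

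To identify these expectations as derivatives, we use Li's argument for strong $1$-completeness \cite{Li}. Let $x_\lambda=x+\lambda e_i$, $0\le\lambda\le1$, and take jointly measurable versions of all processes. Let $\tau_K$ be the first time at which $\sup_\lambda|X^{s,x_\lambda}_{K,t}|\ge K$. Up to that time, the original and truncated processes agree almost surely for each $\lambda$, as do their derivative processes. By (a) and Fubini's theorem, on $\{\tau_K\le T\}$,
\[
K\le\sup_t|X^{s,x}_t|+\int_0^1\sup_t|X^{(e_i)}_t(x_\lambda)|\,d\lambda .
\]
The right side does not depend on $K$. It is almost surely finite by \eqref{jetbound}, since $q>1$. Thus $\PP(\tau_K\le T)\to0$. For $|\nu|<p$ and $0<\lambda'\le1$, the identity
\[
F^{(\nu)}(x_{\lambda'})-F^{(\nu)}(x)=\int_0^{\lambda'}F^{(\nu+e_i)}(x_\lambda)\,d\lambda
\]
holds on $\{\tau_K>T\}$ by (a), and therefore almost surely. Taking expectations shows that $\E F$ is $C^p$, with $\partial^\nu\E F=\E F^{(\nu)}$. Together with \eqref{UI}, this settles integer $\alpha$.

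Now let $\beta=\alpha-p>0$ and $|\nu|=p$, where $p=0$ is allowed. We claim that
\begin{equation}\label{Fholder}
|F^{(\nu)}(x)-F^{(\nu)}(y)|\le C(\V_T^*)^{\gamma+(\alpha-1)_+\theta+\eta}N^\alpha|x-y|^\beta,
\end{equation}
with $\V,N$ from the second part of Theorem~\ref{derivatives}. If $N|x-y|\ge1$, this follows from \eqref{Fbound}. Otherwise $\sup_t|X_t-\tilde X_t|\le1$, and we change one factor at a time in each product. By \eqref{growth} and \eqref{diffbound}, the difference of a factor of order $k_i$, divided by $|x-y|^\beta$, obeys the bound for a factor of order $k_i+\beta$. Since $c\ge0$, the discount factors differ by at most $\int|c(u,X_u)-c(u,\tilde X_u)|du$, which counts as a factor of order $\beta$. So \eqref{superadd} gives \eqref{Fholder}. Taking expectations as in \eqref{UI} yields $[\E F]_\alpha\le CV^m$.

\begin{remark}
For integer $\alpha$, the dissipation terms used in \cite{CHJ,Ch} can be included. Suppose that $(\partial_t+L)V+HV\le CV$ for a continuous $H\ge0$, and add $\lambda H$, with $\lambda\ge0$, to the right side of \eqref{M1}. Then Theorem~\ref{main} holds with $\rho+\lambda$ in place of $\rho$. Indeed, take $\V_t=V(t,X_t)e^{\int_s^tH}$ and apply Proposition~\ref{core} to $e^{-|\nu|\lambda\int_s^tH}X_t^{(\nu)}$. This gives \eqref{jetbound} with $N(\V_T^*)^\lambda$ in place of $N$, and the rest of the proof is unchanged.
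\end{remark}

\subsection{Twice spatially differentiable solutions}

Let $\alpha\ge2$. Joint continuity of $v,\nabla v,\nabla^2v$ was proved above, and $|v|\le CV^m$ by \eqref{UI}. Fix $x$, and write $X=X^{s,x}$ and $D_u=\exp(-\int_s^uc(w,X_w)dw)$. For $s<t$, the Markov property gives
\[
v(s,x)=\E\Big[\int_s^tD_uf(u,X_u)\,du+D_tv(t,X_t)\Big].
\]
Let $\tau'$ be the exit time from the unit ball around $x$. By local boundedness of the coefficients, $\PP(\tau'<t)=O((t-s)^k)$ for every $k$. The random variable in brackets is bounded in $L^{1/m}$. We may therefore stop $X$, $D$ and the integral at $\tau'$, at the cost of an error $O((t-s)^2)$.

Apply It\^o's formula to $D_uv(t,X_u)$, with $t$ fixed. The functions $b,\sigma,c,f$ are locally Lipschitz in $x$ uniformly in time, and $v,\nabla v,\nabla^2v$ are locally uniformly continuous. Hence
\[
v(s,x)-v(t,x)=\int_s^t(Lv-cv+f)(u,x)\,du+o(t-s),
\]
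uniformly in $s$. Summing over partitions with mesh tending to zero proves \eqref{kol}.

For continuous data the integrand in \eqref{kol} is continuous, so $v$ is a classical solution. Let $\tilde v$ be another one, with $|\tilde v|\le CV^{m'}$ and $0\le m'<1$. Apply It\^o's formula to $D_u\tilde v(u,X_u)$ and localize. By \eqref{max}, $(\V^*_T)^{\max(m,m')}$ is integrable, so dominated convergence gives $\tilde v(s,x)=\E F_T^{s,x}$. This completes the proof of Theorem~\ref{main}.

\section{Weak convergence rates under Lyapunov conditions}\label{weaksec}

Assume the hypotheses of Theorem~\ref{weak}, and use the augmented filtration of $W$. All constants are uniform for $x$ in bounded sets. Since $g$ is bounded, we may assume that $\delta$ is small. Write $X=X^{0,x}$, $\V_t=V(t,X_t)$ and
\[
e_t=Y_t-X_t,\qquad\Delta_t=W_t-W_{\bar t},\qquad h_t=1+\delta^{-1/2}|\Delta_t|,\qquad\phi_{ij}=\nabla\sigma_j\,\sigma_i .
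\]
Sums run over $1\le i\le d$ and $0\le j\le d$. Define the linearized error by $\zeta_0=0$ and
\begin{equation}\label{zeta}
d\zeta_t=\sum_j\Big(\nabla\sigma_j(X_t)\zeta_t-\sum_i\phi_{ij}(X_{\bar t})\Delta^i_t\Big)dW^j_t .
\end{equation}

\subsection{Linearization of the error}

\begin{lemma}\label{lin}
Let $0<q<1/\rho$ and $0<\eps<1/8$, and set
\[
\tau=T\wedge\inf\big\{t:\ \V_t\ge\delta^{-q/2}\ \text{ or }\ |e_t|\ge\delta^\eps\ \text{ or }\ h_t\ge\delta^{-\eps}\big\}.
\]
Let $R_t=(\V^*_t)^\eta$, with $\eta>0$ sufficiently small. For all small $\delta$ there is $\Xi\ge1$ with $\E\Xi^q\le C$ such that
\begin{equation}\label{linbound}
R_T\Big(\sup_{t\le\tau}|e_t|+\sup_{t\le T}|\zeta_t|\Big)\le\delta^{1/2}\Xi,\qquad
R_T\sup_{t\le\tau}|e_t-\zeta_t|\le\delta\,\Xi^2 .
\end{equation}
Moreover, $\PP(\tau<T)\le C\delta^{q(1/2-\eps)}$, and on $\{\tau=T\}$,
\begin{equation}\label{taylor}
|g(Y_T)-g(X_T)-\nabla g(X_T)\cdot\zeta_T|\le C\delta\,\Xi^2 .
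\end{equation}
\end{lemma}

\begin{proof}
Take $\eta\le\eps/(2q)$, so that $R^4\le\delta^{-\eps}$ on $[0,\tau]$. Let $t\le\tau$. By \eqref{temp} at $X_{\bar t}$, the argument of $\Phi$ in \eqref{scheme} is $O(Rh\delta^{1/2})$, which is at most $\delta^\eps$. So $Y_t,Y_{\bar t},X_{\bar t}$ lie within distance $3\delta^\eps$ of $X_t$. On this ball, \eqref{temp} bounds the data and their first two derivatives by $CR_t$.

Near zero, $\nabla\Phi(z)=I+O(|z|^3)$ and $\nabla^2\Phi(z)=O(|z|^2)$. By It\^o's formula, the coefficient of $dW^j$ in $dY$ is $\sigma_j(Y_{\bar t})+O(R^4h^2\delta)$. Expanding $\sigma_j(Y_t)$ around $Y_{\bar t}$, we find that the coefficient of $dW^j$ in $de$ is
\begin{equation}\label{decoef}
\sigma_j(Y_t)-\sigma_j(X_t)-\sum_i\phi_{ij}(X_{\bar t})\Delta^i_t+O\big(R^4h^2(\delta+\delta^{1/2}|e_{\bar t}|)\big).
\end{equation}
Here $\sigma_j(Y_t)-\sigma_j(X_t)=\nabla\sigma_j(X_t)e_t+O(R|e_t|^2)$.

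Since $|\nabla\sigma(X)|\le CR$, condition \eqref{mono} survives the addition of terms $O(|\xi|/R)$ to the coefficients $\nabla\sigma_j(X)\xi$. Since $R|e|\le1/R$, the process $\xi^1=\delta^{-1/2}e$ is therefore monotone with forcing $CR^4h^2$. By \eqref{zeta} and \eqref{decoef}, $\xi^2=\delta^{-1}(e-\zeta)$ is monotone with forcing $CR^4h^2(1+\sup_{u\le t}|\xi^1_u|)^2$.

Choose $q'\in(q,1/\rho)$, and let $M$ be the corresponding number in Proposition~\ref{core}. Put $H_t=1+\int_0^th^{2M}du$. Then
\[
\int_0^T(h^2/H)^Mdt\le\int_0^TH^{-2}dH\le1,
\]
and all moments of $H_T$ are bounded uniformly in $\delta$. Apply the proposition with weights $1,2$, with $\Lambda^1=R^4H$ and $\Lambda^2=(R^4H)^3$, and with $Ch^2/H$ in the role of $h$. It applies in the same way to $\delta^{-1/2}\zeta$ on all of $[0,T]$. We obtain \eqref{linbound} with $\Xi=C(R_T^4H_T)^2N$, where $\E N^{q'}\le C$. For small $\eta$, H\"older's inequality and \eqref{max} give $\E\Xi^q\le C$.

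The bound on $\PP(\tau<T)$ follows from \eqref{max}, \eqref{linbound} and Gaussian tails. Taylor's formula gives \eqref{taylor}.
\end{proof}

\subsection{Order one}

Let $\rho<1/2$. Choose $q>2$ and $\eps$ in Lemma~\ref{lin} so that $\PP(\tau<T)\le C\delta$. The contribution of $\{\tau<T\}$ to the weak error is $O(\delta)$. By \eqref{linbound} and the Cauchy--Schwarz inequality, so is its contribution to $\E[\nabla g(X_T)\cdot\zeta_T]$. In view of \eqref{taylor}, the first case of Theorem~\ref{weak} follows from the next lemma.

\begin{lemma}
If $\rho<1/2$, then $|\E[\nabla g(X_T)\cdot\zeta_T]|\le C\delta$.
\end{lemma}

\begin{proof}
Take $f=c=0$, and put $P_t=\nabla v(t,X_t)$ and $Q_t=\nabla^2v(t,X_t)$. Apply Theorem~\ref{main} with $\theta=\gamma=0$ and $\alpha=1,2$, together with \eqref{max}. This gives $\sup_t|P_t|\in L^2$ and $S:=\sup_t(|P_t|+|Q_t|)\in L^{\mu_0}$ for some $\mu_0>1$. By \eqref{temp}, the variable
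\[
\Lambda=1+\sup_t\sum_j\sum_{l=0}^2|\nabla^l\sigma_j(X_t)|
\]
has all moments.

Let $J$ be the matrix of first derivative processes. It solves a linear equation and so is invertible. The chain rule for \eqref{jets} and the Markov property show that
\[
J_t^\top P_t\qquad\text{and}\qquad(J_t^\top Q_tJ_t)_{kl}+P_t\cdot X_t^{(e_k+e_l)}
\]
are the conditional expectations of the first and second formal derivatives of $g(X_T)$. They are therefore martingales. By martingale representation, $P$ and $Q$ are It\^o processes. Write their martingale parts as $\sum_iZ_i\,dW^i$ and $\sum_i\Theta_i\,dW^i$, and set $Z_0=P$.

We have $Z_i=Q\sigma_i(X)$. To see this, compute the covariation of $P$ and $W^i$ along partitions $(t_k)$. The increments $\nabla v(t_{k+1},X_{t_{k+1}})-\nabla v(t_{k+1},X_{t_k})$ contribute $\int Q\sigma_i(X)dt$ in the limit, by continuity of $\nabla^2v$. The increments $\nabla v(t_{k+1},X_{t_k})-\nabla v(t_k,X_{t_k})$ are $\F_{t_k}$-measurable and tend to zero uniformly. Their contribution is a stochastic integral that tends to zero in probability.

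Since the two martingales above have no drift, the drift of $P$ is $-\sum_j\nabla\sigma_j^\top Z_j$, and the drift of $Q$ is the negative of
\[
Q\nabla b+\nabla b^\top Q+\sum_i\big(\nabla\sigma_i^\top Q\nabla\sigma_i+\Theta_i\nabla\sigma_i+\nabla\sigma_i^\top\Theta_i\big)+\sum_jZ_j\cdot\nabla^2\sigma_j .
\]
This is bounded by $C\Lambda^2(S+|\Theta|)$. It\^o's formula for $|Q|^2$ and Young's inequality give
\[
\int_0^t|\Theta|^2du\le C\Lambda^4S^2+C\Big|\sum_i\int_0^tQ:\Theta_i\,dW^i\Big| .
\]
Fix $\mu\in(1,\mu_0)$. Localize, take the power $\mu/2$, and use the Burkholder--Davis--Gundy and Young inequalities. This yields
\begin{equation}\label{theta}
\E\Big(\int_0^T|\Theta|^2du\Big)^{\mu/2}\le C\,\E(\Lambda^2S)^\mu\le C .
\end{equation}
Consequently $dZ_j=A_j\,dt+\sum_iB_{ij}\,dW^i$, where
\[
|Z_j|+|A_j|+|B_{ij}|\le K:=C\Lambda^3(S+|\Theta|),
\]
and $(\int_0^TK^2dt)^{1/2}$ has a finite moment of some order greater than one.

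Apply It\^o's formula to $P\cdot\zeta$. The drift terms containing $\zeta$ cancel. The remaining drift and $\sup_t|P_t||\zeta_t|$ are integrable, so
\begin{equation}\label{dual}
\E[\nabla g(X_T)\cdot\zeta_T]=-\sum_{i,j}\int_0^T\E\big[\phi_{ij}(X_{\bar t})\cdot Z_j(t)\,\Delta^i_t\big]dt .
\end{equation}
Apply It\^o's formula once more, to $Z_j\Delta^i$ on $[\bar t,t]$. The expectation on the right of \eqref{dual} equals
\[
\E\Big[\phi_{ij}(X_{\bar t})\cdot\int_{\bar t}^t\big(A_j\Delta^i+B_{ij}\big)du\Big].
\]
The stochastic integrals have mean zero because the square roots of their quadratic variations are integrable. Integrating in $t$ bounds the absolute value of \eqref{dual} by
\[
C\delta\,\E\Big[\Lambda^2\Big(1+\sup_t|W_t|\Big)\int_0^TK\,du\Big]\le C\delta .\qedhere
\]
\end{proof}

\begin{remark}\label{unbounded}
In \cite[Theorem~1.2]{Ch}, $\log V$ is comparable to a function $U\ge0$ with $|\nabla U|\le C(1+U)$. Moreover, $|x|$, the data and their first two derivatives are bounded by powers of $1+U$. Thus \eqref{temp} holds, and $\rho=0$. The scheme there is \eqref{scheme} with taming, stopped when $|Y_{\bar t}|>\exp(|\log\delta|^{1/2})$. For small $\delta$ this stopping is inactive on $\{\tau=T\}$, where $|Y|$ is at most a power of $|\log\delta|$. Boundedness of $g$ was used above only on $\{\tau<T\}$. Since $q$ is arbitrary, this event can be given probability $O(\delta^4)$. The stopped scheme is bounded by $|x|+1+\exp(|\log\delta|^{1/2})$, so the event also contributes $O(\delta)$ when $g$ grows polynomially.
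\end{remark}

\subsection{Orders below one}

Let $1/2\le\rho<\infty$ and $0<q<1/\rho$, so that $q<2$. Use Lemma~\ref{lin} for both step sizes $\delta$ and $2\delta$, and mark the objects belonging to $2\delta$ by a hat. In particular, $\hat t$ is the coarse grid point preceding $t$. We shall estimate the expectation of the bounded variable
\[
\Pi=2g(Y_T)-g(\hat Y_T)-g(X_T),\qquad\E\Pi=2\err(\delta,x)-\err(2\delta,x).
\]

Let $\G$ be generated by the values of $W$ on the coarse grid and at $T$. Put
\[
I^{ij}_t=\int_{\hat t}^t(2\Delta^i_u-\hat\Delta^i_u)\,dW^j_u .
\]
At the end of a complete coarse step, $I^{ij}$ has conditional mean zero given $\G$. It suffices to check this for the first step, where
\[
I^{ij}_{2\delta}=\int_0^{2\delta}W^i\,dW^j-2W^i_\delta(W^j_{2\delta}-W^j_\delta).
\]
For $j\ge1$ both terms have conditional mean $\frac12W^i_{2\delta}W^j_{2\delta}-\delta\one_{i=j}$. For $j=0$ both have conditional mean $\delta W^i_{2\delta}$.

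Define $D_0=0$ and
\[
D_t=D_{\hat t}+\sum_j\nabla\sigma_j(\hat Y_{\hat t})D_{\hat t}\,(W^j_t-W^j_{\hat t})-\sum_{i,j}\phi_{ij}(\hat Y_{\hat t})I^{ij}_t .
\]
We compare $D$ with $\zeta'=2\zeta-\hat\zeta$. Let $\tau'$ be the minimum of $\tau$, $\hat\tau$ and the first time that $|I_t|\ge\delta^{1-\eps}$. The probability that the last time precedes $T$ is smaller than every power of $\delta$, by the Burkholder--Davis--Gundy inequality. On $[0,\tau']$,
\[
|D_t-D_{\hat t}|\le C\delta^{1/2-2\eps}\big(|D_{\hat t}|+\delta^{1/2}\big),
\]
and hence the same bound holds with $|D_t|$ on the right. The points $X_t,X_{\bar t},X_{\hat t}$ are within distance $C\varrho_t$ of $\hat Y_{\hat t}$, where
\[
\varrho_t=\delta^{1/2-2\eps}+\sup_{u\le t}|\hat e_u|\le C\delta^\eps .
\]
It follows that the coefficient of $dW^j$ in $d(D-\zeta')$ is
\[
\nabla\sigma_j(X)(D-\zeta')+O\big(R\varrho\,|D-\zeta'|\big)+O\big(\delta^{-2\eps}\varrho\,(|\zeta'|+\delta^{1/2})\big).
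\]
Since $R\varrho\le C/R$, the middle term does not affect \eqref{mono}. Thus $\delta^{4\eps-1}(D-\zeta')$ is monotone with forcing
\[
C\Big(1+\delta^{-1/2}\sup_{u\le t}\big(|\hat e_u|+|\zeta'_u|\big)\Big)^2 .
\]
Apply Proposition~\ref{core} as in Lemma~\ref{lin}, using $h+\hat h$ in place of $h$. List $\delta^{-1/2}\hat e$ and $\delta^{-1/2}\zeta'$ with weight one, and then this process with weight two. After enlarging $\Xi$, we have $\Xi\ge\hat\Xi$, $\E\Xi^q\le C$, and
\begin{equation}\label{Dbound}
R_T|D_T-\zeta'_T|\le\delta^{1-4\eps}\Xi^2\qquad\text{on }\{\tau'=T\}.
\end{equation}

The last coarse step may be incomplete, so we remove its forcing term and set
\[
\Pi'=\nabla g(\hat Y_T)\cdot\Big(D_T+\sum_{i,j}\phi_{ij}(\hat Y_{\hat T})I^{ij}_T\Big).
\]
This is a linear combination, with $\G$-measurable coefficients, of the integrals $I^{ij}$ over complete steps. Conditionally on $\G$, it is centered and belongs to the chaoses of order at most two of the Brownian bridges. By \eqref{linbound}, \eqref{taylor} and \eqref{Dbound},
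\[
|\Pi-\Pi'|\le C\delta^{1-4\eps}\Xi^2\qquad\text{on }\{\tau'=T\}.
\]
Let $E=\{\tau'=T,\ \delta^{1-4\eps}\Xi^2\le1\}$ and $a'=q(1-4\eps)/2$. Since $q<2$,
\[
\PP(E^c)+\E\big[|\Pi-\Pi'|\one_E\big]\le C\delta^{a'} .
\]
Also, $|\Pi'|\le C_0$ on $E$, for a constant $C_0$.

Let $A=\{\E[(\Pi')^2\mid\G]\le4C_0^2\}$. By (c) and the Paley--Zygmund inequality, $\PP(|\Pi'|>C_0\mid\G)\ge1/144$ on $A^c$. Hence $\PP(A^c)\le144\,\PP(E^c)$. By (c) again, $\Pi'\one_A$ has bounded moments of all orders, and its mean is zero. Therefore
\[
|\E\Pi|\le\E\big[|\Pi|\one_{A^c}\big]+\E\big[|\Pi-\Pi'|\one_A\big]\le C\delta^{a'}+C\,\PP(E^c)^{1-\eps}.
\]
Given $0<a<1/(2\rho)$, we can thus choose $q$ and $\eps$ so that
\[
|\err(\delta,x)|\le\tfrac12|\err(2\delta,x)|+C\delta^a
\]
for all small $\delta$. Iterate until the step size is of order one. Since $a<1$, the series $\sum_k2^{k(a-1)}$ converges, and we obtain $|\err(\delta,x)|\le C\delta^a$. This completes the proof of Theorem~\ref{weak}.

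\section{Examples}\label{examples}

We now prove Theorem~\ref{sharp}. The aim is to produce, for large $\ell$, an event of probability about $e^{-\ell}$ on which $V$ rises to about $e^\ell$ and the flow expands by about $e^{\rho\ell}$. The same deviation of $W$ must cause both effects.

\subsection{The optimal deviation}

\begin{lemma}\label{control}
For every integer $k\ge2$ there is $\rho_k>\rho$ with the following property. Given $\eps>0$, there are $0<T_0<T_1<T_2<T$, a smooth $u$ supported in $[T_0,T_2]$, and smooth $\lambda,\mu$ supported in $[T_1,T_2]$, such that
\begin{equation}\label{constraint}
\lambda+\tfrac{r-1}2\mu^2\le\kappa(r)+1/k\qquad\text{for all }r>2,
\end{equation}
and such that the functions
\[
A(t)=\frac12\int_0^tu^2,\qquad\Gamma(t)=\int_0^t\Big(\lambda A+\mu u\sqrt A-\frac12\mu^2A\Big)
\]
satisfy $A(T_1)>0$, $A(T_2)=1$, $\Gamma(T)\ge\rho_k$ and $\max\Gamma\le\Gamma(T)+\eps$.
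\end{lemma}

\begin{proof}
The function $\tilde\kappa=\kappa+1/k$ is positive, convex and nondecreasing on $(0,\infty)$. Since $\kappa$ is finite, $\rho<\infty$ and $\int_0^\rho dy/\tilde\kappa(1/y)<T$. Choose $z>\rho$ for which the integral up to $z$ is still less than $T$. Put $\rho_k=(\rho+z)/2$, and take $0<y_0<z-\rho_k$. There is an interval $[t_0,t_1]\subset(0,T)$ on which the solution of $\dot y=\tilde\kappa(1/y)$ runs from $y_0$ to $z$. On that interval set
\[
r=1/y,\qquad\mu=\sqrt{2\tilde\kappa'_+(r)},\qquad\lambda=\tilde\kappa(r)-\tfrac{r-1}2\mu^2 .
\]
These are bounded functions, and \eqref{constraint} is the supporting line inequality for $\tilde\kappa$.

Define $A$ on $[t_0,t_1]$ by $\dot A=\frac12r^2\mu^2A$ and $A(t_1)=1$, and put $u=r\mu\sqrt A$. On $[t_0/2,t_0)$ let $u$ be the positive constant that produces the value $A(t_0)$. Elsewhere set $u,\lambda,\mu$ equal to zero. On $[t_0,t_1]$,
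\[
\dot\Gamma=A\big(\tilde\kappa(r)+\tfrac12r\mu^2\big)=\frac d{dt}(Ay).
\]
So $\Gamma$ is nondecreasing, and $\Gamma(T)\ge z-y_0>\rho_k$.

Finally, mollify $u,\lambda,\mu$, and rescale $u$ to restore $A(T)=1$. The set of pairs satisfying \eqref{constraint} is convex and contains zero, so the constraint is preserved. The functions $A$ and $\Gamma$ converge uniformly as the mollification is removed. This gives the remaining assertions.
\end{proof}

\subsection{Loss of regularity at the threshold}

We prove Theorem~\ref{sharp}(i). If $\alpha\le1$, then $\theta$ plays no role and we set $\theta=0$. For each $k\ge2$, apply Lemma~\ref{control} with $\eps=\eps_k\le1/k$ so small that
\begin{equation}\label{epsk}
4\eps_k\le\alpha(\rho_k-\rho).
\end{equation}

\emph{Construction.} The state is $x=(x_1,x_2,y,z,t)$. The coordinate $z$ is constant, the coordinate $t$ is a clock with drift one, and $W$ is scalar. Choose smooth functions with values in $[0,1]$ as follows.
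\begin{itemize}
\item $\chi_k(1/k)=1$, and $\chi_k^*=1$ near $\operatorname{supp}\chi_k$. The $\chi_k^*$ have disjoint compact supports in $(0,1)$.
\item $\psi=1$ on $[-1,1]$, and $\psi=0$ outside $[-2,2]$.
\item $\varphi=0$ on $(-\infty,1/2]$, and $\varphi=1$ on $[1,\infty)$.
\item $\vartheta_k=0$ on $(-\infty,T_2]$, and $\vartheta_k=1$ on $[T,\infty)$.
\end{itemize}
Let $\phi$ be smooth, equal to the identity on $[-1,1]$, with $0\le\phi'\le1$ and $\phi'$ compactly supported.

The last parameter to be chosen is $\ell=\ell_k$. For each $k$, it is taken large enough for the finitely many requirements below. Constants $C_k$ do not depend on $\ell$, and we often omit the index $k$. Put
\[
\pi_k=\chi_k(z)\,\psi\big(y-2\ell^{1/4}A(t)\big),\qquad s_k=e^{-(\theta+3\eps)\ell},
\]
and consider the system
\begin{equation}\label{system}
\begin{aligned}
dx_1&=\sum_k\pi_k\,\ell^{-2}\phi(\ell^2x_1)\big(\ell A\lambda\,dt+\sqrt{\ell A}\,\mu\,dW\big),\\
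dx_2&=\sum_k\pi_k\vartheta_k(t)\,s_k\varphi(x_1/s_k)\,dt,\\
dy&=\sum_k\chi_k^*(z)\,\ell^{-1/4}u(t)\,dW .
\end{aligned}
\end{equation}
Define
\begin{gather*}
V=1+|x|^2+\sum_k\chi^*_k(z)V_k,\qquad V_k=\exp\big(\ell^{3/4}y-\ell A(t)-\ell^{7/8}\big),\\
g=\tanh(x_2)\Big(1+\sum_k(e^{\gamma\ell}-1)\pi_k\vartheta_k(t)\Big).
\end{gather*}

\emph{Verification of the hypotheses.} For large $\ell$, the $k$th term in the equation for $y$ has $C^k$ norm at most $2^{-k}$. The same holds for $\chi_k^*V_k$ on $\{|y|\le k\}$. The other $k$th terms, including the one in $g$, are supported in
\[
\Sigma_k=\operatorname{supp}\pi_k\cap\{t\ge T_1\}.
\]
On $\Sigma_k$ we have $y\ge k$ and
\begin{equation}\label{Vlarge}
\log V\ge\ell A(t)-2\ell^{3/4}-\ell^{7/8}\ge(1-1/k)\,\ell A(t).
\end{equation}
Thus all the sums are smooth, and the coefficients are bounded. Moreover,
\[
L(\chi_k^*V_k)=\tfrac12\ell u^2\big((\chi_k^*)^2-1\big)\chi_k^*V_k\le0,
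\]
which proves \eqref{L}.

For large $\ell$, the first derivatives of the coefficients are bounded uniformly in $k$, except for the $x_1$-derivatives in the first equation. Compare two points $x,x'$ by changing the first coordinate first. This gives
\begin{align*}
b(x)-b(x')&=\omega\,\ell A\lambda\,(x_1-x_1')e_1+O(|x-x'|),\\
\sigma(x)-\sigma(x')&=\omega\sqrt{\ell A}\,\mu\,(x_1-x_1')e_1+O(|x-x'|).
\end{align*}
Here $\omega\in[0,1]$ is the same in both lines, and the first terms are present only if $x$ lies in some $\Sigma_k$. Since $\omega^2\le\omega$, \eqref{constraint} bounds the left side of \eqref{M} in that case by
\[
(\kappa(r)+1/k)\ell A+C_r\big(1+\sqrt{\ell A}\,|\mu|\big).
\]
We may assume that $\sqrt{\ell A}\,|\mu|\le\ell A/k$. Then \eqref{Vlarge} gives \eqref{M}, because any finite number of indices $k$ contributes only a constant.

For $j\le\alpha+1$, derivatives of order $j$ of the $k$th term in the first equation are bounded by $C_k\ell^{C}$. Those of the $k$th term in $g$ are bounded by $C_k\ell^Ce^{\gamma\ell}$, and those in the second equation by $C_ks_k^{1-j}$. The same bounds hold for fractional $j$, by interpolation. The last two kinds of terms are supported where $A=1$. Hence \eqref{Vlarge} and $\eps_k\to0$ give \eqref{growth}. For the two-point bounds, note that a term contributes only if one of the two points lies in its support.

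\emph{Failure of regularity.} Let $v_k(a)$ be the expectation of $g(X_T)$ for the initial point $(a,0,0,1/k,0)$. If $a\le0$, then $x_1$ stays nonpositive and $x_2$ stays zero, so $v_k(a)=0$. If the expectation were $C^\alpha$ near the origin, Taylor's formula would give
\begin{equation}\label{flat}
|v_k(a)|\le Ca^\alpha
\end{equation}
for all large $k$ and small $a>0$, with $C$ independent of $k$.

Take $a=a_k=\exp(-(\theta+2\eps+\Gamma(T))\ell)$. Let $\QQ$ be the measure under which $\tilde W=W-\sqrt\ell\int_0^\cdot u\,dt$ is a Wiener process, so that
\[
\frac{d\PP}{d\QQ}=\exp\Big(-\ell-\sqrt\ell\int_0^Tu\,d\tilde W\Big).
\]
The event
\[
E=\Big\{\sup_t\Big|\int_0^tu\,d\tilde W\Big|+\sup_t\Big|\int_0^t\mu\sqrt A\,d\tilde W\Big|\le\ell^{1/8}\Big\}
\]
has $\QQ$-probability tending to one as $\ell\to\infty$. Thus $\PP(E)\ge\frac12e^{-\ell-\ell^{5/8}}$.

On $E$ we have $|y-2\ell^{1/4}A|\le\ell^{-1/8}$, so $\pi_k=1$ throughout. As long as $x_1\le\ell^{-2}$, the first equation is linear, and
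\begin{equation}\label{logx}
\log x_1(t)=\log a_k+\ell\Gamma(t)+O(\ell^{5/8}).
\end{equation}
The right side is at most $-\eps\ell+O(\ell^{5/8})$, so the level $\ell^{-2}$ is never reached. For $t\ge T_2$, \eqref{logx} gives $x_1(t)\ge s_k$. Therefore $g(X_T)\ge C_k^{-1}e^{\gamma\ell}s_k$ on $E$, while $g(X_T)\ge0$ always. Using \eqref{epsk} and the failure of \eqref{threshold}, we get
\[
\frac{v_k(a_k)}{a_k^\alpha}\ge C_k^{-1}\exp\Big(\ell\big(\alpha\rho_k+(\alpha-1)\theta+\gamma-1-3\eps\big)-\ell^{5/8}\Big)\ge e^{\eps\ell/2}\ge k .
\]
This contradicts \eqref{flat} and proves (i).

\begin{remark}\label{twosided}
If $\kappa$ is a positive constant, then $\mu=0$. In that case $\sigma$ has bounded derivatives, and the two-sided Lipschitz constant of $b$ is $O(\log V)$. If $\kappa(r)=(r-1)/2$ and $\rho<1/2$, take $z<1/2$ in Lemma~\ref{control}. Then $0\le\lambda\le1/k$ and $\mu^2\le1$, so the two-sided constants of $b$ and $\sigma$ are $o(\log V)$ and $O(\sqrt{\log V})$. In both cases, with $\theta=\gamma=0$, $C^p$ regularity fails for $p\ge1/\rho$.
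\end{remark}

\subsection{Optimality of the weak order}

We prove Theorem~\ref{sharp}(ii). Use the construction above with $\alpha=1/\rho$ and $\theta=\gamma=0$. We add an initial phase which returns $x_1$ to zero for the exact solution, but leaves a displacement of size $\delta^{1/2}$ for the scheme.

For each $k$, choose smooth functions $n_k\not\equiv0$ and $m_k$, supported in $(0,T_0/2)$ and $(T_0/2,T_0)$ respectively, with $\int m_k=1$. Add a coordinate $w$ with $dw=\sum_k\chi_k(z)n_k(t)\,dW$, and add to $dx_1$ the terms
\[
\sum_k\nu_k\chi_k(z)\Big(n_k\cos w\,dW-\big(\tfrac12n_k^2+m_k\big)\sin w\,dt\Big).
\]
Choose $n_k$ and $\nu_k>0$ before $\ell_k$, and so small that the new coefficients are bounded together with all their derivatives. Then \eqref{L} and \eqref{M} continue to hold.

To check \eqref{temp}, let $x'\in\Sigma_k$ have clock coordinate $t'$. The $k$th terms of the first two equations in \eqref{system}, and their first two derivatives, are bounded at $x'$ by $\exp(4\eps_k\ell A(t'))$. There is $d_k\in(0,1]$, independent of $\ell$, such that $|x-x'|\le d_k$ implies $\chi^*_k(z)=1$ and $A(t)\le\frac54A(t')$. For such $x$ we have $\log V(x)\ge\ell A(t')/2$, so the bound is at most $V(x)^{8\eps_k}$. Now suppose that $|x-x'|\le V(x)^{-\eta}$ and $k\ge1/\eta$. Then $V(x)\ge y^2\ge\ell^{1/2}A(T_1)^2$, and so $|x-x'|\le V(x)^{-1/k}\le d_k$ if $\ell$ is large. Since $\eps_k\to0$, \eqref{temp} follows.

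Start with $z=1/k$ and all other coordinates zero. By It\^o's formula, the exact solution has $x_1(T_0)=0$. Hence $x_2\equiv0$ and $\E g(X_T)=0$. For the Euler scheme, write $w_j$ for the grid values of $w$. Taylor's formula shows that its first coordinate at time $T_0$ is
\[
\frac{\nu_k}2\sum_j\sin(w_j)\,n_k(j\delta)^2\big((W_{(j+1)\delta}-W_{j\delta})^2-\delta\big)+O_{L^1}(\delta).
\]
After division by $\delta^{1/2}$, this converges in law to $2^{-1/2}\nu_k\int n_k^2\sin w\,dB$, where $B$ is an independent Wiener process. This is the usual limit theorem for the error in quadratic variation \cite{JP}. The limit is a mixture of centered Gaussian laws with positive variances. So, for all small $\delta$, the displacement lies in $[\delta^{1/2},2\delta^{1/2}]$ with probability at least some $p_k>0$ independent of $\ell$. The probability is the same under $\QQ$, since $u$ vanishes before $T_0$.

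Take $\delta=a_k^2$, which is exponentially small in $\ell$. As long as $\pi_k=1$ and $|x_1|\le\ell^{-2}$, each later step multiplies $x_1$ by
\[
1+\ell A\lambda\delta+\sqrt{\ell A}\,\mu\,(W_{(j+1)\delta}-W_{j\delta}).
\]
Expand the logarithms to second order. Their partial sums differ from $\ell\Gamma(t)+\sqrt\ell\int_0^t\mu\sqrt A\,d\tilde W$ by $O(\ell^C\delta^{1/2})$, uniformly in $t$ and in $\QQ$-probability. The Euler error in $y$ obeys the same bound. Hence, on a subset of $E$ of $\QQ$-probability at least $p_k/2$, the scheme has $\pi_k=1$ and satisfies \eqref{logx} after time $T_0$. Its second coordinate is always nonnegative. The final computation in the proof of (i) therefore gives
\[
\E g(Y_T)\ge k\,a_k^\alpha=k\,\delta^{1/(2\rho)}
\]
for large $\ell_k$. This proves (ii).

\end{document}
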